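\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Spec{\operatorname{Spec}}
\def\coker{\operatorname{coker}}
\def\to{\longrightarrow}
\def\p{\mathfrak p}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\A{\mathfrak A}
\def\NN{\mathbb N}
\def\calO{\mathcal O}

\begin{document}
\title{Connectedness and Frobenius via global sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, rings are commutative, local rings are Noetherian, and $p$ is a
prime. The purpose of this note is to prove, by a short elementary argument, a
theorem of Lyubeznik on the Frobenius action $F$ on local cohomology:

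\begin{theorem}\cite[Corollary~4.6]{Ly-dual}\label{connected}
Suppose that $(R,\m)$ is a complete local ring, that $\dim R>0$, and that $R$
has a separably closed coefficient field $K$ of characteristic $p$. The
following are equivalent:
\begin{enumerate}
\item $F^e(H^1_\m(R))=0$ for $e\gg 0$;
\item each element of $H^1_\m(R)$ is killed by some iterate of $F$;
\item $\dim R\ge 2$, and $\Spec R\setminus\{\m\}$ is connected.
\end{enumerate}
\end{theorem}

The same argument yields the formula of Singh and Walther for the number of
components:

\begin{theorem}\cite[Theorem~1.2]{SW}\label{components}
With $R$ as above, suppose that $K$ is algebraically closed and that
$\Spec R\setminus\{\m\}$ has $c$ connected components. Then
$$
\dim_K\bigcap_{e\in\NN}F^e(H^1_\m(R))=c-1.
$$
\end{theorem}

Lyubeznik writes $R=A/\A$ with $A$ regular, shows that (1) amounts to the
vanishing of $H^{\dim A-1}_\A(A)$, and applies the vanishing theorem of Peskine
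and Szpiro, \cite[Chapter~III, Theorem~5.5]{PS}. The simplest earlier proof
that we know is that of Singh and Walther \cite{SW}. For a domain, they use
local duality to see that $H^1_\m(R)$ has finite length, convert a minimal
relation among the Frobenius iterates of a class into a separable polynomial,
and split it by Hensel's lemma. They reach the general case by a
Mayer--Vietoris induction along a spanning tree of the graph of minimal primes.
This gives (2), and (1) then comes from the uniform nilpotence theorem of
Hartshorne--Speiser and Lyubeznik, \cite[Proposition~1.11]{HS},
\cite[Proposition~4.4]{Ly-F}. Their proof of Theorem~\ref{components} also
needs the finiteness and exactness theorems for $F$-stable parts,
\cite[Theorems~1.12 and~1.13]{HS}, and a theorem of Dieudonn\'e on $p$-linear
maps.

We use none of these results, and there is no induction. The module
$H^1_\m(R)$ is the cokernel of $R\to S$, where $S$ is the ring of functions on
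the punctured spectrum, and we work in this ring. If $R$ is reduced and
satisfies (3), Noether normalization shows that $S$ is a finite $R$-module, so
$\m^nS\subseteq R$ for some $n$. Connectedness makes the Artinian ring
$S/\m^nS$ local, so one iterate of Frobenius maps all of it into $K$. Thus
$$
F^e(S)\ \subseteq\ K+\m^nS\ \subseteq\ R,
$$
which is (1). As a by-product, we obtain in \S\ref{order} an explicit value for
$e$ when $R$ is reduced; it is best possible for odd $p$.

The individual steps have precedents. The finiteness of $S$ is a special case
of a theorem of Grothendieck, \cite[\S5.11]{EGA}; we prove what we need
directly. Hochster and Huneke \cite{HH} detect connectedness in codimension one
by asking whether a finite extension, the $S_2$-ification, is local, and
Murayama \cite{Mu} uses a connected punctured spectrum and the Henselian
property to show that a finite extension is a universal homeomorphism. Schwede
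\cite{Sch} relates the Frobenius action on $H^1_\m(R)$ to weak normality, and
Dao, Maddox, and Pandey \cite[\S3]{DMP} count the branches of a curve by moving
Frobenius powers into the conductor. Our proof of connectedness in the easy
implication (2)$\implies$(3) is that of \cite{SW}, with their \v Cech cocycle
read as an idempotent.

\section{Preliminary remarks}

\noindent{\bf Notation:} Unless we say otherwise, $(R,\m)$ and $K$ are as in
Theorem~\ref{connected}. Set
$$
U=\Spec R\setminus\{\m\}\qquad\text{and}\qquad S=S(R)=\Gamma(U,\calO_U).
$$
For a system of parameters $x_1,\dots,x_d$, the ring $S$ is the kernel of the
\v Cech differential $\prod_iR_{x_i}\to\prod_{i<j}R_{x_ix_j}$. Hence
$$
H^1_\m(R)=\coker(R\to S),
$$
and $F$ is induced by the $p$-th power map of $S$, which we also call $F$.
Every element of this cokernel is killed by a power of $\m$. The space $U$ is
connected precisely when $0$ and $1$ are the only idempotents of $S$. If $R$ is
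reduced, then $R\subseteq S$, because $U$ contains all the minimal primes.

\begin{remark}\label{reduced}
Let $R'$ be the quotient of $R$ by its nilradical, and choose $k$ such that
$F^k$ kills the nilradical. Then $F^k:R\to R$ factors as $R\to R'\to R$. These
two ring homomorphisms induce additive maps
$$
H^1_\m(R)\overset{\alpha}\to H^1_\m(R')\overset{\beta}\to H^1_\m(R)
$$
that commute with $F$ and satisfy $\beta\alpha=F^k$ and $\alpha\beta=F^k$. So
$F^{e+k}$ equals $\beta F^e\alpha$ on $H^1_\m(R)$, and $\alpha F^e\beta$ on
$H^1_\m(R')$. As $R$ and $R'$ have the same spectrum, each condition of
Theorem~\ref{connected} holds for $R$ if and only if it holds for $R'$.
\end{remark}

The one structure theorem needed for Theorem~\ref{connected} is Noether
normalization: a complete local ring with coefficient field $K$ and system of
parameters $x_1,\dots,x_d$ is a finite module over its subring
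$K[[x_1,\dots,x_d]]$, and this subring is a power series ring,
\cite[Theorem~A.22]{BH}.

\begin{prop}\label{finite}
Assume that $R$ is reduced, and let $W$ be a connected component of $U$. Either
$W=\{\p\}$ for a minimal prime $\p$ with $\dim R/\p=1$, or $\Gamma(W,\calO_U)$
is a finite $R$-module.
\end{prop}

\begin{proof}
The open set $W$ is the union of the irreducible components
$V(\p)\setminus\{\m\}$ of $U$, where $\p$ runs over the minimal primes that lie
in $W$. If $\dim R/\p=1$ for one of these, then its irreducible component is
the single point $\p$, which lies on no other irreducible component; hence
$W=\{\p\}$.

Otherwise, since $R$ is reduced, restriction embeds $\Gamma(W,\calO_U)$ in the
product of the rings $S(R/\p)$. So it suffices to show that $S(D)$ is a finite
$D$-module when $D=R/\p$ has dimension $d\ge 2$. Let $A=K[[x_1,\dots,x_d]]$ be
a Noether normalization of $D$. As a finite torsion-free $A$-module, $D$ embeds
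in some $A^r$. Localizing this embedding gives
$$
S(D)\ \subseteq\ D_{x_1}\cap D_{x_2}\ \subseteq\ (A_{x_1}\cap A_{x_2})^r\ =\ A^r,
$$
where the equality holds because $ax_2^n=bx_1^n$ in $A$ forces $x_1^n$ to
divide $a$. Thus $S(D)$ is finite over $A$, and hence over $D$.
\end{proof}

\section{Main results}

The limit in the next proof is the classical one used to construct
Teichm\"uller representatives.

\begin{lemma}\label{power}
Let $T$ be a module-finite $R$-algebra whose only idempotents are $0$ and $1$,
and let $n\ge 1$. Then $F^e(T)\subseteq K+\m^nT$ for $e\gg 0$.
\end{lemma}

\begin{proof}
Suppose that $t\in T$ is idempotent modulo $\m^nT$. Then $t^p-t\in\m^nT$, so
$t^{p^{e+1}}-t^{p^e}\in\m^{np^e}T$ for all $e$. Since $T$ is $\m$-adically
complete, the sequence $t^{p^e}$ has a limit $u$. We have
$u\equiv t\bmod\m^nT$ and $u^2-u=\lim\,(t^2-t)^{p^e}=0$, so $t$ is congruent to
$0$ or $1$.

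The finite dimensional $K$-algebra $B=T/\m^nT$ is therefore local, with a
nilpotent maximal ideal $\n$. Its residue field is a finite extension of the
separably closed field $K$, so it is purely inseparable. Hence
$F^a(B)\subseteq K+\n$ for some $a$, and $F^{a+b}(B)\subseteq K$ as soon as
$\n^{p^b}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
By Remark~\ref{reduced} we may take $R$ to be reduced, so that
$H^1_\m(R)=S/R$. Clearly (1) implies (2).

Assume (2). An idempotent of $S$ equals all of its powers, so it belongs to the
local ring $R$, and is $0$ or $1$. Thus $U$ is connected. If $R$ had dimension
one, with parameter $x$, then $S=R_x$ would contain $1/x$, no positive power of
which is in $R$. This proves (3).

Assume (3). Then $U$ is connected and has more than one point, so $S$ is a
finite $R$-module by Proposition~\ref{finite}. Each generator of $S/R$ is
killed by a power of $\m$, so $\m^nS\subseteq R$ for some $n\ge 1$.
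Lemma~\ref{power} gives $F^e(S)\subseteq K+\m^nS\subseteq R$ for $e\gg 0$,
which is (1).
\end{proof}

In Theorem~\ref{components}, the space $U$ may have isolated points. For these
we use a standard fact, \cite[Chapter~II, Proposition~3]{Se-local}: the
integral closure of $K[[x]]$ in a finite field extension of $K((x))$ is a
discrete valuation ring, and is a finite $K[[x]]$-module.

\begin{proof}[Proof of Theorem~\ref{components}]
Let $W_1,\dots,W_c$ be the connected components of $U$, let
$u_1,\dots,u_c\in S$ be the corresponding idempotents, and let $E$ be the
$K$-span of their classes in $H^1_\m(R)$. If $\sum a_iu_i$, with $a_i\in K$, is
the image of $r\in R$, then $r-a_i$ vanishes on $W_i$ and so is not a unit;
thus every $a_i$ is the residue of $r$. As $\sum u_i=1$, it follows that
$\dim_KE=c-1$. Since $K$ is perfect, $F(E)=E$. It remains to show that every
$\eta\in\bigcap_eF^e(H^1_\m(R))$ lies in $E$.

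Take $R',k,\alpha,\beta$ as in Remark~\ref{reduced}, and write
$S(R')=\prod S_i$, where $S_i$ is the ring of sections over $W_i$. If $S_i$ is
a finite $R$-module, put $T_i=S_i$. If not, Proposition~\ref{finite} shows that
$S_i$ is the fraction field of a one-dimensional domain $R/\p$, and we let
$T_i$ be the integral closure of $R/\p$ in $S_i$. By Noether normalization and
the fact above, $T_i$ is then finite over $R$, and is the ring of an
integer-valued valuation $v_i$.

Set $T=\prod T_i$. Then $T/R'$ is a finite submodule of $H^1_\m(R')$, so
$\m^nT\subseteq R'$ for some $n\ge 1$. Applying Lemma~\ref{power} to each
$T_i$, we get
$$
F^e(T/R')\subseteq\alpha(E)\qquad\text{for }e\gg 0.
$$
Let $(s_i)\in\prod S_i$ represent $\alpha(\eta)$. Fix $e$ so large that this
inclusion holds and $v_i(s_i)>-p^e$ for each of the valuations $v_i$. Write
$\eta=F^{e+k}(\mu)$, and let $(t_i)$ represent $\alpha(\mu)$. Then
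$t_i^{p^{e+k}}-s_i\in T_i$, so $p^{e+k}v_i(t_i)>-p^e$, which forces
$v_i(t_i)\ge 0$. Hence $\alpha(\mu)\in T/R'$, and
$$
\eta=\beta F^e\alpha(\mu)\in\beta\alpha(E)=F^k(E)=E,
$$
as required.
\end{proof}

\begin{remark}
The version of Theorem~\ref{connected} for an arbitrary local ring $(R,\m)$ of
characteristic $p$ and positive dimension, \cite[Theorem~3.2]{SW}, follows by
the base change used there. Let $\widetilde R$ be the completion of the strict
Henselization of $\widehat R$. It is faithfully flat over $R$ with maximal
ideal $\m\widetilde R$, and
$H^1_\m(\widetilde R)=\widetilde R\otimes_RH^1_\m(R)$ with
$F(r\otimes\eta)=r^p\otimes F(\eta)$. So each of (1) and (2) holds for $R$
exactly when it holds for $\widetilde R$, that is, when $\dim R\ge 2$ and the
punctured spectrum of $\widetilde R$ is connected.
\end{remark}

\section{The order of nilpotence}\label{order}

The proofs of both theorems are now complete. We add that the multiplication on
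$S$ also bounds the exponent in Theorem~\ref{connected}. The argument adapts
the classical inequality between the conductor and the $\delta$-invariant of a
curve singularity, for which see \cite[Chapter~IV]{Se-groups}.

\begin{prop}\label{bound}
Assume that $R$ is reduced and satisfies the conditions of
Theorem~\ref{connected}, and set $\ell=\dim_KH^1_\m(R)$. Then $\ell$ is finite,
and $F^e(H^1_\m(R))=0$ whenever $p^e\ge 2\ell$.
\end{prop}

\begin{proof}
We saw that $S$ is finite over $R$ and that $\m^nS\subseteq R$ for some $n$, so
$\ell$ is finite. Let $s\in S$. By Lemma~\ref{power}, we have $s^q-a\in\m^nS$
for some $a\in K$ and some power $q$ of $p$. Let $L$ be an algebraic closure of
$K$, let a subscript $L$ denote $-\otimes_KL$, and put $t=s-a^{1/q}\in S_L$.
Then $t^j\in\m^nS_L\subseteq R_L$ for $j\ge q$.

We claim that $t^j\in R_L$ for all $j\ge 2\ell$. If some power of $t$ is not in
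$R_L$, let $t^m$ be the highest such power, and choose an $L$-linear map
$\lambda:S_L\to L$ with $\lambda(R_L)=0$ and $\lambda(t^m)=1$. On the space of
polynomials over $L$ of degree at most $m$, the bilinear form
$\lambda(f(t)g(t))$ is nondegenerate, since $\lambda(t^{i+j})$ is $1$ for
$i+j=m$ and $0$ for $i+j>m$. As $R_L$ is a ring, the form vanishes on the
subspace $\{f:f(t)\in R_L\}$, whose codimension is at most $\ell$. Therefore
$2(m+1-\ell)\le m+1$, that is, $m<2\ell$. This proves the claim.

For $p^e\ge 2\ell$ we conclude that
$s^{p^e}=t^{p^e}+(a^{1/q})^{p^e}\in R_L\cap S=R$.
\end{proof}

The following example shows that, for odd $p$, the bound cannot be improved for
any value of $\ell$.

\begin{example}
Let $\ell\ge 1$, let $B=K[[x,y]]$, and take
$$
R=K[[x^2,x^{2\ell+1}]]+yB.
$$
This is a complete local domain of dimension two, finite over $K[[x^2,y]]$. The
quotient $B/R$ has the $K$-basis $x,x^3,\dots,x^{2\ell-1}$. In particular it
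has finite length, so $S(R)=S(B)=B$ and $H^1_\m(R)=B/R$. If $p$ is odd and
$p^e<2\ell$, then $F^e$ sends the class of $x$ to a basis element, and so is
not zero.
\end{example}

\end{document}
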